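\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{A short proof of the Dowker-type inequality\\ for monotone twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_{p,q}$ be the least action of a periodic configuration of type $(p,q)$ for a monotone twist map. Albers and Tabachnikov deduced the inequality $T_{p,q-1}+T_{p,q+1}>2T_{p,q}$ from the strict convexity of Mather's $\beta$-function, and used it to extend the theorems of Dowker, Moln\'ar, and Eggleston to star polygons and to several billiard systems. We prove this inequality in less than a page, using only calculus. Two minimizers are joined at a crossing, and the result is cut in half. Strictness comes from translating one minimizer by $\eps$: this costs $o(\eps)$, while the joining saves at least a fixed multiple of $\eps$.
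\end{abstract}

\section{Introduction} \label{sect:intro}

Dowker's theorem \cite{Do} says that each additional vertex helps less when an oval is approximated by polygons. By an oval we mean a smooth closed convex plane curve of positive curvature. Write $P_n$ and $R_n$ for the largest area and perimeter of an inscribed $n$-gon, and $Q_n$ and $S_n$ for the smallest area and perimeter of a circumscribed one. For $n\ge4$,
\begin{equation} \label{eqn:classic}
\begin{aligned}
P_{n-1}+P_{n+1}&\le 2P_n, &\qquad Q_{n-1}+Q_{n+1}&\ge 2Q_n,\\
R_{n-1}+R_{n+1}&\le 2R_n, &\qquad S_{n-1}+S_{n+1}&\ge 2S_n.
\end{aligned}
\end{equation}
The first line is Dowker's. The second was found by L.~Fejes T\'oth \cite{FT}, Moln\'ar \cite{Mo}, and Eggleston \cite{Eg}.

Albers and Tabachnikov \cite[Lemma 2.1]{AT} traced all four statements to one inequality for the minimal actions of a monotone twist map,
\begin{equation} \label{eqn:main}
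T_{p,q-1}+T_{p,q+1}>2T_{p,q}.
\end{equation}
It is strict, and it applies to polygons that wind any number $p$ of times around the oval. They obtain it by substituting three rotation numbers into the strict convexity of Mather's $\beta$-function. The work lies in that theorem, which is usually reached through the theory of minimal orbits and measures \cite{Ma,MF} or through weak KAM theory \cite{Za}.

In this note we prove \eqref{eqn:main} from the definition of $T_{p,q}$. Given minimizers of types $(p,q-1)$ and $(p,q+1)$, we write down two configurations of type $(p,q)$ whose total action is smaller. No result of Aubry--Mather theory is needed, nor even the fact that a minimizer is an orbit of the map.

The cutting and pasting that we use is classical. Exchanging the ends of two sides is Dowker's idea. The closest abstract form of his argument is due to Basit and L\'angi \cite[Section 2.2]{BL}, who repeat such exchanges until two tilings of the circle interlace; this gives the weak inequality for $p=1$. A version for paths in graphs appears in \cite{AST}. Taking the minimum and maximum of a configuration and its shift comes from Aubry and Le Daeron \cite{AL}, see also \cite{Ba1}, and goes back to Hedlund's work on closed geodesics \cite{He}. Joining two minimizers at a crossing is familiar from the strict convexity of the stable norm of a 2-torus, cf.~\cite{Ba2}.

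These devices alone do not give strictness, because an exchange saves nothing if the crossing occurs at a common vertex. The customary remedy is dynamical. One proves that constrained minimizers stay away from the constraints, concludes that they are orbits, and uses that an orbit is determined by two consecutive points. We replace these three steps by a small translation of one configuration. This is a discrete substitute for rounding a corner, and it is the only ingredient for which we know no earlier source.

Section \ref{sect:ineq} contains the whole proof. Sections \ref{sect:old} and \ref{sect:ex} explain how the geometric inequalities follow.

\section{Twist maps and the action inequality} \label{sect:ineq}

We begin with the setting. Let $I\subset\R$ be an interval with non-empty interior, which may or may not contain its endpoints, and let
$$
D=\{(x,x')\in\R^2 \mid x'-x\in I\}.
$$
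Let $H:D\to\R$ be a $C^1$ function such that
\begin{equation} \label{eqn:twist}
H(x+1,x'+1)=H(x,x'), \qquad \partial_2H(x,x')\ \text{is strictly decreasing in}\ x.
\end{equation}
The second condition holds if $\partial_1\partial_2H<0$ in the interior of $D$.

A {\it configuration of type} $(p,q)$ is a real sequence $X=(x_n)_{n\in\Z}$ with $x_{n+q}=x_n+p$, all of whose {\it steps} $(x_n,x_{n+1})$ lie in $D$. Its action is
$$
A(X)=\sum_{n=0}^{q-1}H(x_n,x_{n+1});
$$
this sum is unchanged by a shift of the index. Let $T_{p,q}$ be the infimum of the action over the configurations of type $(p,q)$.

The monotone twist maps of \cite{AT} fit this description. Such a map lifts to a map $(x,y)\mapsto(x',y')$ of a strip $\R\times(a,b)$, with $\partial x'/\partial y>0$. Its generating function is defined for $\omega_-<x'-x<\omega_+$, is periodic as in \eqref{eqn:twist}, and satisfies
$$
\partial_1H=-y,\qquad \partial_2H=y',\qquad \partial_1\partial_2H<0.
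$$
When $\omega_-$ is finite, so is $a$, and the map extends continuously by $(x,a)\mapsto(x+\omega_-,a)$. As $x'$ increases with $y$, it follows that $y,y'\to a$ when $x'-x\to\omega_-$. Hence $H$ is $C^1$ up to this boundary line, and the same goes for $\omega_+$.

Only non-decreasing sequences are admitted in \cite{AT}, so we take $I=[\omega_-,\omega_+]\cap[0,\infty)$. Configurations of type $(p,q)$ exist exactly when $p/q\in I$. Those with $x_0\in[0,1]$ form a compact set, so $T_{p,q}$ is then attained. For $\omega_-<p/q<\omega_+$, adding the boundary lines has not changed $T_{p,q}$: a slight move toward the configuration $(np/q)_{n\in\Z}$ takes every step off these lines. Thus the next theorem contains Lemma 2.1 of \cite{AT}. It does not require $p$ and $q$ to be coprime, and $p/(q\pm1)$ may be endpoints of the twist interval.

\begin{theorem} \label{thm:main}
Let $H$ be a $C^1$ function satisfying \eqref{eqn:twist}, and let $p\ge1$, $q\ge2$ be integers for which $T_{p,q-1}$ and $T_{p,q+1}$ are attained. Then
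$$
T_{p,q-1}+T_{p,q+1}>2T_{p,q}.
$$
\end{theorem}

\proof
Suppose that $s\le s'$, $t\le t'$, and that $(s,t')$ and $(s',t)$ lie in $D$. Since $I$ is an interval, the whole rectangle $[s,s']\times[t,t']$ lies in $D$, and by \eqref{eqn:twist}
\begin{equation} \label{eqn:exch}
H(s,t')+H(s',t)-H(s,t)-H(s',t')=\int_t^{t'}\big(\partial_2H(s,\tau)-\partial_2H(s',\tau)\big)\,d\tau\ \ge 0.
\end{equation}
We call the passage from the steps $(s,t'),(s',t)$ to the steps $(s,t),(s',t')$ an {\it exchange}.

\medskip
{\it Translate.} Let $X$ and $Z$ be minimizers of types $(p,q-1)$ and $(p,q+1)$. Since $x_n-z_n\to\pm\infty$ as $n\to\pm\infty$, we may shift the index so that
$$
x_0<z_0,\qquad x_1\ge z_1.
$$
For every real $\eps$, the sequence $x_n^\eps=x_n+\eps$ is a configuration $X^\eps$ of type $(p,q-1)$. Its action is differentiable in $\eps$ and is smallest at $\eps=0$, so
\begin{equation} \label{eqn:translate}
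A(X^\eps)=T_{p,q-1}+o(\eps).
\end{equation}
From now on, $0\le\eps\le\delta:=(z_0-x_0)/2$.

\medskip
{\it Join.} Define $W$ by $w_{n+2q}=w_n+2p$ and
$$
(w_0,\dots,w_{2q})=(x_0^\eps,\ z_1,\dots,z_{q+1},\ x_1^\eps+p,\dots,x_{q-1}^\eps+p).
$$
Recall that $z_{q+1}=z_0+p$. Up to integer translations, the steps in a period of $W$ are therefore those of $X^\eps$ and $Z$, with $(x_0^\eps,x_1^\eps),(z_0,z_1)$ exchanged for $(x_0^\eps,z_1),(z_0,x_1^\eps)$. So $W$ is a configuration of type $(2p,2q)$, and \eqref{eqn:exch} gives
\begin{equation} \label{eqn:join}
A(X^\eps)+A(Z)-A(W)=\int_{z_1}^{x_1+\eps}\big(\partial_2H(x_0+\eps,\tau)-\partial_2H(z_0,\tau)\big)\,d\tau\ \ge c\,\eps.
\end{equation}
Here $c>0$ is the minimum of the integrand, which is continuous and positive on the compact set $\{(\eps,\tau)\mid 0\le\eps\le\delta,\ z_1\le\tau\le x_1+\eps\}$.

\medskip
{\it Halve.} Put
$$
w_n'=w_{n+q}-p,\qquad u_n=\min(w_n,w_n'),\qquad v_n=\max(w_n,w_n').
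$$
Since $w_{n+q}=w_n'+p$ and $w_{n+q}'=w_n+p$, we have $u_{n+q}=u_n+p$ and $v_{n+q}=v_n+p$. The pair of steps $(u_n,u_{n+1}),(v_n,v_{n+1})$ either equals the pair $(w_n,w_{n+1}),(w_n',w_{n+1}')$, in some order, or comes from it by an exchange. Thus $U$ and $V$ are configurations of type $(p,q)$, and summing over $n=0,\dots,q-1$ yields
\begin{equation} \label{eqn:halve}
A(U)+A(V)\le A(W).
\end{equation}

By \eqref{eqn:halve}, \eqref{eqn:join}, and \eqref{eqn:translate},
$$
2T_{p,q}\le A(W)\le T_{p,q-1}+T_{p,q+1}-c\,\eps+o(\eps),
$$
and a small $\eps>0$ gives the claim.
\proofend

\begin{remark}
{\rm One may replace $D$ by the region between the graphs of two increasing continuous functions that commute with $x\mapsto x+1$. The rectangle in \eqref{eqn:exch} still lies in such a region. If the steps of $X$ are interior points, then $X^\eps$ is a configuration for small $|\eps|$, and the proof applies with a smaller $\delta$.}
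\end{remark}

\section{The four classic inequalities} \label{sect:old}

We now check the hypotheses of Theorem \ref{thm:main} for the four billiards that Albers and Tabachnikov associate with \eqref{eqn:classic}. In each case a $q$-gon with rotation number $p$ is given by a configuration of type $(p,q)$, which lists its vertices or its points of tangency on the oval $\g$. Areas are counted with multiplicity. The extremal values are denoted by $P_{p,q}$, $Q_{p,q}$, $R_{p,q}$, $S_{p,q}$, and the case $p=1$ gives \eqref{eqn:classic} with strict inequalities.

\subsection{Conventional billiards} \label{subsect:conv}

Scale $\g$ to have length $1$, let $x$ be the arc length, and take
$$
I=[0,1],\qquad H(x,x')=-|\g(x')-\g(x)|.
$$
If $\alpha,\alpha'$ are the angles between the chord and the tangent vectors at its ends, then
$$
\partial_1H=\cos\alpha,\qquad \partial_2H=-\cos\alpha',\qquad
\partial_1\partial_2H=-\frac{\sin\alpha\,\sin\alpha'}{|\g(x')-\g(x)|}<0.
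$$
Both angles tend to $0$ at one boundary line of $D$ and to $\pi$ at the other, so $H$ is $C^1$ on $D$. The minima exist by compactness, and $T_{p,q}=-R_{p,q}$. Hence
$$
R_{p,q-1}+R_{p,q+1}<2R_{p,q}\qquad (q-1\ge p).
$$

\subsection{Outer area billiards} \label{subsect:out}

In the remaining three cases $x$ is the direction of the tangent, so that $\g'(x)=\varrho(x)e(x)$, where $e(x)=(\cos x,\sin x)$ and $\varrho$ is the radius of curvature. The period is now $2\pi$ instead of $1$, which is only a change of scale.

Take $I=[0,\pi)$ and put $\theta=x'-x$. For $\theta>0$ the tangent lines at $\g(x)$ and $\g(x')$ meet at a point
$$
\g(x)+r\,e(x)=\g(x')-r'e(x'),\qquad r,r'>0.
$$
Differentiating this relation, we find
\begin{equation} \label{eqn:r}
\partial_1r'=-\frac{r}{\sin\theta},\qquad \partial_2r=\frac{r'}{\sin\theta},\qquad \partial_2r'=\varrho(x')-r'\cot\theta.
\end{equation}
Moreover, $r$ and $r'$ tend uniformly to $0$ as $\theta\to0$, and to $\infty$ as $\theta\to\pi$.

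Let $H$ be the area enclosed between the two tangent segments and $\g$. A tangent segment of length $r$ sweeps area at the rate $r^2/2$, so $\partial_1H=-r^2/2$ and $\partial_2H=(r')^2/2$. Thus $H$ is $C^1$ on $D$, and \eqref{eqn:twist} follows from \eqref{eqn:r}. The minima exist because $H\ge0$ and $H\to\infty$ as $\theta\to\pi$. Since $T_{p,q}=Q_{p,q}-p\,{\rm Area}(\g)$, we get
$$
Q_{p,q-1}+Q_{p,q+1}>2Q_{p,q}\qquad (q-1>2p).
$$

\subsection{Symplectic billiards} \label{subsect:sympl}

Let $\omega$ be the area form of the plane, and take
$$
I=[0,\pi],\qquad H(x,x')=-\tfrac12\,\omega(\g(x),\g(x')).
$$
This function is smooth, and $\partial_1\partial_2H=-\frac12\varrho(x)\varrho(x')\sin\theta<0$ inside $D$. The minima exist by compactness, and $T_{p,q}=-P_{p,q}$. Hence
$$
P_{p,q-1}+P_{p,q+1}<2P_{p,q}\qquad (q-1\ge2p).
$$

The restriction $\theta\le\pi$ describes the phase space of the symplectic billiard, and it loses nothing in Dowker's problem. Indeed, let $\g(x),\g(x'),\g(x'')$ be consecutive vertices of a largest inscribed convex $n$-gon, $n\ge3$. By maximality $\g'(x')$ points in the direction of $\g(x'')-\g(x)$. By convexity the angle from $\g'(x)$ to this chord lies in $(0,\pi)$. So $P_{1,n}=P_n$.

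\subsection{Outer length billiards} \label{subsect:outlength}

In the notation of Section \ref{subsect:out}, take
$$
I=[0,\pi),\qquad H(x,x')=r+r'-\int_x^{x'}\varrho(\tau)\,d\tau.
$$
From \eqref{eqn:r} we get $\partial_2H=r'\tan(\theta/2)$, and symmetrically $\partial_1H=-r\tan(\theta/2)$; these formulas also appear in \cite{BT}. Both factors of $\partial_2H$ strictly decrease as $x$ grows, which gives \eqref{eqn:twist}. The $C^1$ property and the existence of minima follow as in Section \ref{subsect:out}. Since $T_{p,q}=S_{p,q}-p\,{\rm Length}(\g)$, we get
$$
S_{p,q-1}+S_{p,q+1}>2S_{p,q}\qquad (q-1>2p).
$$

\section{Further examples and remarks} \label{sect:ex}

\subsection{Other billiards}

Albers and Tabachnikov also apply \eqref{eqn:main} to billiards on the sphere, to wire billiards, and to inner and outer billiards in a weak magnetic field. For each system they identify a twist map and its generating function, see \cite[Section 4]{AT}. We have nothing to change in these identifications. Theorem \ref{thm:main} takes the place of the appeal to the $\beta$-function that follows them.

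Wire symplectic billiards deserve a comment, because their strip is curved. Here $\g$ is a closed curve of period $1$ in a symplectic space $(\R^{2n},\omega)$, with $\omega(\g',\g'')>0$. One assumes that the function $x'\mapsto\omega(\g'(x),\g'(x'))$ has just one zero $x^*$ in $(x,x+1)$, and that this zero is simple. Then $x^*$ depends smoothly on $x$, and $x^{**}=x+1$ by skew-symmetry. So $x\mapsto x^*$ is an increasing diffeomorphism, and in the new parameter $(x+x^*)/2$ it becomes the shift by $1/2$. The function $H$ of Section \ref{subsect:sympl} now satisfies \eqref{eqn:twist} with $I=[0,1/2]$. We obtain $P_{p,q-1}+P_{p,q+1}<2P_{p,q}$ for the largest symplectic areas whenever $q-1\ge2p$.

\subsection{Remarks on the $\beta$-function}

The same steps also prove the convexity statement quoted in \cite{AT}, for rational rotation numbers. Assume that $T_{p,q}$ is attained whenever $p/q\in I$. Translating and joining used only that the two rotation numbers differ, so they give
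\begin{equation} \label{eqn:sub}
T_{p_1+p_2,\,q_1+q_2}<T_{p_1,q_1}+T_{p_2,q_2}\qquad (p_1/q_1\ne p_2/q_2).
\end{equation}

Halving extends in the standard way, cf.~\cite{AL,Ba1}. By \eqref{eqn:exch}, the pointwise minimum of two minimizers of the same type is again a minimizer. If $W$ is a minimizer of type $(kp,kq)$, then so is the sequence $\min_{0\le j<k}(w_{n+jq}-jp)$, and this sequence also has type $(p,q)$. Hence $T_{kp,kq}\ge kT_{p,q}$. The reverse inequality is obtained by repeating a period $k$ times.

Therefore $\beta(p/q)=T_{p,q}/q$ is well defined. For $p_1\ne p_2$, apply \eqref{eqn:sub} to the types $(kp_1,kq)$ and $(lp_2,lq)$ and divide by $(k+l)q$. With $t=k/(k+l)$, the result is
$$
\beta\Big(t\,\frac{p_1}{q}+(1-t)\,\frac{p_2}{q}\Big)<t\,\beta\Big(\frac{p_1}{q}\Big)+(1-t)\,\beta\Big(\frac{p_2}{q}\Big).
$$

\end{document}
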